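\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\vA}{\mathcal{A}}
\newcommand{\vE}{\mathcal{E}}
\newcommand{\vT}{\mathcal{T}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\newcommand{\Step}[1]{\par\smallskip\noindent\underline{\textit{#1}}.\enspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the Rellich type theorem at\\
two-cluster thresholds of $N$-body Coulomb systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

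\begin{document}
\maketitle

\section{Introduction and notation}

\subsection{Scope and result}

For one particle, the behaviour of zero energy solutions is decided by the
tail of the potential. Short-range potentials may have resonance states
\cite{JK}, while slowly decaying potentials of a definite sign have none
\cite{Ya1,Na,FS,IT}. For $N$ particles, Rellich's theorem away from
thresholds is due to Isozaki \cite{Is}, and in sharp form to Ito and
Skibsted \cite{IS}; see also \cite{AIIS}. At two-cluster thresholds, which
may be embedded and multiple, the corresponding theorem was found by
Skibsted and Wang \cite[Theorem 1.1 and Section 4.3]{SW}. The purpose of this
paper is to prove their theorem using little more than integration by parts.

Let $H=-\Delta+V$ on $L^2(\bX)$ describe charged particles in $\R^n$,
$n\ge3$, with dynamical or with fixed nuclei, and let $\lambda_0$ be a
two-cluster threshold. (Subsections \ref{sec:models} and \ref{sec:tools}
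contain the definitions.) For a two-cluster decomposition $a$ let $P^a$ be
the orthogonal projection onto $\ker(H^a-\lambda_0)$, let $m_a$ be its rank,
and put $\Pi^a=P^a\otimes1$. Let $\widetilde\vA$ be the set of such $a$ with
$m_a\geq1$. For $a\in\widetilde\vA$ an orthonormal basis
$\varphi^a_1,\dots,\varphi^a_{m_a}$ of the kernel defines
\[
S_af=\sum_k\varphi^a_k(x^a)f_k(x_a),\qquad f:\bX_a\to\C^{m_a},
\]
so that $S_a^*S_a=1$ and $S_aS_a^*=\Pi^a$. In polar coordinates
$x_a=r\omega$ the effective inter-cluster potential at large $r$ is
\[
S_a^*I_aS_a=q_ar^{-1}+Q_a(\omega)r^{-2}+O(r^{-3}),
\]
see \eqref{eq:taylor}. Here $q_a$ is a positive multiple of the product of
the two cluster charges, and $Q_a(\omega)$ is a Hermitian matrix. We split
$\widetilde\vA$ into $\vA_1$, $\vA_2$ and $\vA_3$ according as $q_a<0$,
$q_a>0$ or $q_a=0$.

For $a\in\vA_3$ write the eigenvalues of
\[
L_a=-\Delta_\omega+Q_a(\omega)+\tfrac14(n-2)^2
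\quad\text{on }L^2(\mathbb S^{n-1};\C^{m_a})
\]
as $\nu^2$ with $\nu\ge0$ or $\mathrm i\nu>0$. Let $\sigma_a$ be the set of
these $\nu$, let $\vV_{a,\nu}=\ker(L_a-\nu^2)$, and put
\[
s_a=1+\min_{\nu\in\sigma_a}\Re\nu,\qquad
d_a=\sum_{\nu\in\sigma_a\cap(0,1]}\dim\vV_{a,\nu}.
\]
To $\nu>0$ and $\zeta\in\vV_{a,\nu}$ we attach the function
$M_{a,\nu}\zeta=S_a\big(1_{\{r>1\}}r^{1-n/2-\nu}\zeta(\omega)\big)$.

\begin{thm}[Skibsted--Wang]\label{thm:main}
Let $\vE$ be the space of $H^1_\loc$ solutions of $(H-\lambda_0)u=0$ in
\begin{equation}\label{eq:space}
\sum_{a\in\vA_1}\Pi^aL^2_{-3/4}+\sum_{a\in\vA_2}\Pi^aL^2_{(-3/2)^+}
+\sum_{a\in\vA_3}\Pi^aL^2_{(-\min\{3/2,\,s_a\})^+}+L^2_{-1/2}.
\end{equation}
\begin{enumerate}[\normalfont 1)]
\item $\dim\vE<\infty$.
\item If $\vA_3=\emptyset$, then $\vE\subset H^2_\infty$.
\item There are $\epsilon_0>0$ and linear maps
$\zeta_{a,\nu}:\vE\to\vV_{a,\nu}$ such that
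\begin{equation}\label{eq:asym}
u-\sum_{a\in\vA_3}\ \sum_{\nu\in\sigma_a\cap(0,1]}
M_{a,\nu}\zeta_{a,\nu}(u)\in L^2_{\epsilon_0}\quad\text{for all }u\in\vE,
\end{equation}
and $u\in L^2$ if and only if all $\zeta_{a,\nu}(u)$ vanish. In particular
\[
n_{\rm res}:=\dim\big(\vE/\ker(H-\lambda_0)\big)\le\sum_{a\in\vA_3}d_a .
\]
\item If $n=3$, $a\in\vA_3$ and $Q_a=0$, then $s_a=3/2$ and $d_a=m_a$. If
this is the case for all $a\in\vA_3$, then the second and third sums in
\eqref{eq:space} have the same exponent, and
$n_{\rm res}\le\sum_{a\in\vA_3}m_a$.
\end{enumerate}
\end{thm}

The only earlier proof known to us is that of \cite{SW}. It compresses $H$ to
the orthogonal complement of the channels. For the resulting non-local
operator it develops a Mourre estimate, a calculus of multiple commutators,
the limiting absorption principle and microlocal resolvent bounds. These are
combined with a Grushin reduction and one-body parametrices to give a
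Fredholm equation. The details are given when the channel subspaces form a
direct sum and $\lambda_0$ is not an eigenvalue of the compressed operator,
and the other cases are sketched.

Our proof uses no resolvent and needs no such distinction of cases. It has
three parts.
\begin{itemize}
\item We subtract the channels one by one, $w=u-\sum_a\Pi^au$, ignoring their
overlap. Then $(H-\lambda_0)w=-\sum_a[I_a,\Pi^a]u$, which is two powers of
$|x|$ smaller than $u$ (Section \ref{sec:red}).
\item Two first order multipliers, applied to $H$ itself, show that $w$ is
almost one power smaller than $u$ (Section \ref{sec:rem}).
\item The functions $S_a^*u$ solve one-body equations and obtain the same
gain, up to finitely many terms $M_{a,\nu}\zeta$ (Section \ref{sec:one}).
Such a gain is possible only if these terms carry the leading behaviour of
$u$, and the theorem follows.
\end{itemize}
From $N$-body theory we quote two classical facts about the sub-Hamiltonians:
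the Mourre estimate and the decay of non-threshold eigenfunctions. The
resolvent expansions and the scattering theory of \cite{SW}, for which its
machinery is also designed, are not treated here.

Several ideas are borrowed. Separating the channels from a remainder that
sees no threshold, and iterating the gain of decay, is the plan of \cite{SW}.
Lemmas \ref{lem:fibre} and \ref{lem:mourre} adapt the induction step in the
proof of the Mourre estimate by Froese and Herbst \cite{FH1}. The convex
function of Lemma \ref{lem:norm}, and its use as a multiplier, are due to
Yafaev \cite{Ya2}. Here it replaces the functional calculus of the radial
momentum used in \cite{IS,AIIS,SW}. Lemma \ref{lem:coul} is a weak form of
known one-body results \cite{Ya1,Na,FS}; Ito and Tagawa \cite{IT} treat the
attractive case by a related elementary commutator method. Lemma
\ref{lem:crit} is the usual separation of variables on a cone \cite{Ko}.

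\subsection{The two Coulomb models}\label{sec:models}

With \emph{dynamical nuclei} we have $N\ge3$ and
\[
H=-\sum_{j=1}^N\frac{\Delta_{x_j}}{2m_j}+\sum_{i<j}\frac{e_ie_j}{|x_i-x_j|}
\qquad\text{on}\quad
\bX=\Big\{x\in\R^{nN}\ \Big|\ \sum_jm_jx_j=0\Big\}.
\]
With \emph{fixed nuclei} we have $N\ge2$ and $\bX=\R^{nN}$, and we add
$\sum_{j,k}e_jZ_k|x_j-y_k|^{-1}$, where $y_k\in\R^n$. In the metric
$\sum_j2m_j|x_j|^2$ both operators read $H=-\Delta+V$.

Let $\{\bX_a\}_{a\in\vA}$ consist of $\bX$ and all intersections of the
subspaces $\{x_i=x_j\}$ and, for fixed nuclei, $\{x_j=0\}$. Put
$\bX^a=\bX_a^\perp$, decompose $x=x^a+x_a$ accordingly, and write
$b\subset a$ if $\bX^b\subset\bX^a$. The potential $V$ is a finite sum of
\emph{Coulomb terms}
\[
\kappa|x^b-z|^{-1},\qquad \kappa\in\R,\quad z\in\bX^b,\quad\dim\bX^b=n.
\]
Let $V^a$ be the sum of the terms with $b\subset a$, and put $I_a=V-V^a$ and
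$H_a=H-I_a$. Let $H^a=-\Delta_{x^a}+V^a$ on $L^2(\bX^a)$, with $H^a=0$ on
$\C$ if $\bX^a=\{0\}$. The threshold set $\vT^a$ of $H^a$ consists of the
eigenvalues of all $H^b$ with $b\subsetneq a$.

We call $a$ \emph{two-cluster} if $\bX_a$ is a minimal nonzero member of the
family. Then $\bX_a\simeq\R^n$ is parametrized by the relative position of
two clusters (fixed nuclei belong to one of them). Therefore
\begin{equation}\label{eq:Ia}
I_a=\sum_j\kappa_j|x_a+\ell_j(x^a)|^{-1}
\quad\text{with affine maps }\ell_j:\bX^a\to\bX_a,
\qquad q_a=\sum_j\kappa_j .
\end{equation}
The number $\lambda_0$ is a \emph{two-cluster threshold} if
$\widetilde\vA\ne\emptyset$ and $\lambda_0\notin\vT^a$ for every two-cluster
$a$.

\subsection{Spaces and standard tools}\label{sec:tools}

Let $\w x=(1+|x|^2)^{1/2}$ and $\norm v_t=\norm{\w x^tv}$, where
$\norm\cdot$ is the $L^2$ norm. The corresponding space is $L^2_t$, and
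$H^k_t$ consists of the functions whose derivatives of order at most $k$ are
in $L^2_t$. We put $L^2_{t^+}=\bigcup_{s>t}L^2_s$, and the index $\infty$
denotes the intersection over all $t$. Fix a smooth $\chi:\R\to[0,1]$, equal
to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and let
$\chi_R=\chi(\cdot/R)$ for $R\ge1$.

Let $U=1+\sum|x^b-z|^{-1}$, summed over the Coulomb terms. Then $|V|\le CU$
and $|\nabla V|+|x\cdot\nabla V|\le CU^2$, and by Hardy's inequality
\begin{equation}\label{eq:hardy}
\norm{Uv}_t\le C\norm v_{H^1_t}.
\end{equation}

Let $h=-\Delta+W$, where $W$ is a real constant plus a sum of Coulomb terms.
Let $v\in H^2_\loc$ and $g=hv$. For a real function $\mu\in C_c^\infty$ and a
real vector field $Y\in C_c^\infty$ with Jacobian $Y'$,
\begin{align}
\int\mu\big(|\nabla v|^2+W|v|^2\big)
&=\int\tfrac12(\Delta\mu)|v|^2+\Re\int\mu\bar vg,\label{eq:id0}\\
\int2\Re\big(\nabla\bar v\cdot Y'\nabla v\big)-(Y\cdot\nabla W)|v|^2
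&=\int\tfrac12(\Delta\dv Y)|v|^2
+\Re\int\big(2Y\cdot\nabla\bar v+\bar v\dv Y\big)g.\label{eq:id1}
\end{align}
For smooth $v$ these are integrations by parts, and \eqref{eq:hardy} allows
approximation. We also use the standard elliptic estimate: if
$v\in H^1_\loc$ and $v,hv\in L^2_t$, then
\begin{equation}\label{eq:ell}
v\in H^2_t\quad\text{and}\quad
\norm v_{H^2_t}\le C\big(\norm v_t+\norm{hv}_t\big).
\end{equation}
Indeed, $v\in H^2_\loc$ by \eqref{eq:hardy}. The identity \eqref{eq:id0}
with $\mu=\w x^{2t}\chi_R(|x|)^2$ bounds $\norm{\nabla v}_t$, and then
\eqref{eq:hardy} bounds $\norm{\Delta v}_t$.

For $\delta,\varepsilon>0$ we use the bounded weight
$\Theta(r)=r^\delta/(1+\varepsilon r^\delta)$ on $(0,\infty)$. Since
$r\Theta'=\delta\Theta(1-\varepsilon\Theta)$, we have, with $C_k$ independent
of $\varepsilon$,
\begin{equation}\label{eq:theta}
0<r\Theta'\le\delta\Theta,\qquad
r^k|\Theta^{(k)}|\le C_k\Theta\le C_kr^{\delta},\qquad
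\Theta'\uparrow\delta r^{\delta-1}\ \text{ as }\varepsilon\downarrow0 .
\end{equation}

Finally, for two-cluster $a$ let
\[
\Gamma^a(\phi)=2\norm{\nabla\phi}^2-\int(x^a\cdot\nabla V^a)|\phi|^2 .
\]
This is a bounded form on $H^1(\bX^a)$, the commutator of $H^a$ with the
generator of dilations. It vanishes on eigenfunctions of $H^a$: take
$Y=x^a\chi_R(|x^a|)$ in \eqref{eq:id1} and let $R\to\infty$. The two results
we quote are the following \cite{PSS,FH1,FH2}; see also
\cite[Chapter 6]{DG}. They hold whenever each pair potential $V_b(y)$ makes
$V_b(1-\Delta)^{-1}$ and $(1-\Delta)^{-1}(y\cdot\nabla V_b)(1-\Delta)^{-1}$
compact on $L^2(\bX^b)$, as Coulomb terms do.
\begin{description}
\item[(M)] For each $\lambda\in\R$ there is $c(\lambda)\ge0$, with
$c(\lambda)>0$ if $\lambda\notin\vT^a$, having the following property. For
every $\epsilon>0$ there are an open interval $\mathcal U\ni\lambda$ and a
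compact operator $K$ such that
$\Gamma^a(\phi)\ge(c(\lambda)-\epsilon)\norm\phi^2-\w{\phi,K\phi}$ on the
range of $1_{\mathcal U}(H^a)$.
\item[(D)] If $\lambda\notin\vT^a$, then $\ker(H^a-\lambda)$ is finite
dimensional and contained in $L^2_\infty(\bX^a)$.
\end{description}

\section{Reduction to one-body equations}\label{sec:red}

Let $a\in\widetilde\vA$. By (D) and \eqref{eq:ell},
$\varphi^a_k\in H^2_\infty$. Moreover
$\w{x_a}\le\w x\le\w{x^a}\w{x_a}$. Hence for $j=0,1,2$ and all real $k,t$,
\begin{equation}\label{eq:S}
\w{x^a}^kS_a:H^j_t(\bX_a)\to H^j_t(\bX)\quad\text{and}\quad
S_a^*\w{x^a}^k:H^j_t(\bX)\to H^j_t(\bX_a)\quad\text{are bounded.}
\end{equation}
This has three consequences.

\Step{Weights almost commute with $\Pi^a$}
Let $\xi$ be locally Lipschitz with $|\nabla\xi|\le\w x^{s-1}$. Then
$|\xi(x)-\xi(x_a)|\le\w{x^a}^{1+|s-1|}\w{x_a}^{s-1}$, and $\xi(x_a)$ commutes
with $\Pi^a$. So
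\begin{equation}\label{eq:comm}
\norm{[\Pi^a,\xi]v}\le C_s\norm v_{s-1}.
\end{equation}

\Step{The interaction is scalar to leading order}
For $|y|\ge1$ and all $z$,
\[
\big||y+z|^{-1}-|y|^{-1}+|y|^{-3}y\cdot z\big|
\le C\w z^3|y|^{-3}\big(1+|y+z|^{-1}\big).
\]
This is Taylor's formula if $|z|\le|y|/2$, and otherwise it holds term by
term. By \eqref{eq:Ia} we obtain, for $x_a=r\omega$ with $r\ge1$,
\begin{equation}\label{eq:taylor}
I_a=q_ar^{-1}+r^{-2}D_a(\omega,x^a)+O\big(\w{x^a}^3r^{-3}U\big),\qquad
D_a=-\sum_j\kappa_j\,\omega\cdot\ell_j(x^a).
\end{equation}
The matrix $Q_a(\omega)$ has entries
$\w{\varphi^a_k,D_a(\omega,\cdot)\varphi^a_l}$. The function
$J_a=I_a-q_a\w{x_a}^{-1}$ obeys $|J_a|\le C\w{x^a}^5\w x^{-2}U$ on all of
$\bX$. Thus \eqref{eq:hardy} and \eqref{eq:S} show, for all $k,t$, that
\begin{equation}\label{eq:J}
J_aS_a\quad\text{and}\quad S_a^*J_a\w{x^a}^k\quad\text{map }
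H^1_t\text{ into }L^2_{t+2}.
\end{equation}

\Step{Different channels hardly overlap}
If $b\in\widetilde\vA$ and $b\ne a$, then $\bX_a\cap\bX_b=\{0\}$, so
$\w x\le C\w{x^a}\w{x^b}$. Hence $\w{x^a}^{-k}\Pi^b$ maps $H^j_t$ into
$H^j_{t+k}$ for $j=0,1$ and all $k\ge0$. With \eqref{eq:S} and \eqref{eq:J}
this gives, for all $t$,
\begin{equation}\label{eq:cross}
S_a^*\Pi^b:L^2_t\to L^2_\infty,\qquad S_a^*J_a\Pi^b:H^1_t\to L^2_\infty .
\end{equation}

\begin{prop}\label{prop:red}
Let $u\in H^1_\loc\cap L^2_t$ solve $(H-\lambda_0)u=0$, and put
\[
f_a=S_a^*u,\qquad w=u-\sum_{a\in\widetilde\vA}\Pi^au,\qquad
h_a=-\Delta+q_ar^{-1}+Q_a(\omega)r^{-2}.
\]
Then $u$, $w$ and the $f_a$ are in $H^2_t$, and:
\begin{enumerate}[\normalfont 1)]
\item $(H-\lambda_0)w\in L^2_{t+2}$, and $\Pi^aw\in L^2_\infty$ for all
$a\in\widetilde\vA$.
\item If $w\in H^1_{t+1}$, then $1_{\{r>1\}}h_af_a\in L^2_{t+3}$ for all
$a\in\widetilde\vA$.
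\end{enumerate}
\end{prop}

\begin{proof}
The regularity follows from \eqref{eq:ell} and \eqref{eq:S}. Since $\Pi^a$
commutes with $H_a$ and with $\w{x_a}^{-1}$,
\[
(H-\lambda_0)w=-\sum_a[J_a,\Pi^a]u,\qquad
\Pi^aw=-\sum_{b\ne a}\Pi^a\Pi^bu .
\]
So 1) follows from \eqref{eq:J} and \eqref{eq:cross}.

For 2) write $u=S_af_a+u'$ with $u'=w+\sum_{b\ne a}\Pi^bu$, and note that
$S_a^*u'=0$. Applying $S_a^*$ to the equation for $u$ gives
\[
-\Delta f_a+S_a^*I_aS_af_a=-S_a^*J_au'.
\]
The right-hand side is in $L^2_{t+3}$ by \eqref{eq:J} and \eqref{eq:cross}.
On $\{r>1\}$ the left-hand side differs from $h_af_a$ by an element of
$L^2_{t+3}$, by \eqref{eq:taylor}, \eqref{eq:hardy} and \eqref{eq:S}.
\end{proof}

\section{Analysis of the remainder at $\lambda_0$}\label{sec:rem}

\subsection{Mourre estimate modulo the channels}

\begin{lemma}\label{lem:fibre}
There is $C>0$ such that for all two-cluster $a$, all $E\ge0$ and all
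$\phi\in H^2(\bX^a)$,
\[
C^{-1}\norm\phi^2\le\Gamma^a(\phi)+2E\norm\phi^2
+C\norm{(H^a+E-\lambda_0)\phi}^2+C\norm{P^a\phi}^2 .
\]
\end{lemma}

\begin{proof}
Otherwise there are $a$, unit vectors $\phi_k$ and numbers $E_k\ge0$ with
\begin{equation}\label{eq:contra}
\Gamma^a(\phi_k)+2E_k+k\epsilon_k^2+k\norm{P^a\phi_k}^2<1/k,\qquad
\epsilon_k:=\norm{(H^a+E_k-\lambda_0)\phi_k}.
\end{equation}
Since $H^a\ge-\frac12\Delta-C$, we have
$\norm{\nabla\phi_k}^2\le C(1+\epsilon_k)$, and hence
$\Gamma^a(\phi_k)\ge-C(1+\epsilon_k)$. So \eqref{eq:contra} forces
$\epsilon_k\to0$ and $P^a\phi_k\to0$, and $E_k$ is bounded. Along a
subsequence $E_k\to E$ and $\phi_k\to\phi$ weakly in $H^2$. With
$\lambda=\lambda_0-E$ we have $(H^a-\lambda)\phi=0$ and $P^a\phi=0$.

The vectors $\psi_k=\phi_k-\phi$ tend weakly to $0$ in $H^2$, and
$(H^a-\lambda)\psi_k\to0$ in norm. The latter implies
$(1-1_{\mathcal U}(H^a))\psi_k\to0$ in $H^2$ for every open interval
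$\mathcal U\ni\lambda$. Thus $\Gamma^a(\phi)=0$ and (M) give
\[
\Gamma^a(\phi_k)=\Gamma^a(\psi_k)+o(1)\ge c(\lambda)\norm{\psi_k}^2+o(1).
\]
As $c(\lambda)\ge0$, \eqref{eq:contra} shows that $E=0$. But then
$\phi=P^a\phi=0$, so $\norm{\psi_k}=1$, and $c(\lambda_0)>0$ contradicts
\eqref{eq:contra}.
\end{proof}

\begin{lemma}\label{lem:mourre}
For all compactly supported $v\in H^2(\bX)$,
\[
\norm v\le C\Big(\norm{(H-\lambda_0)v}_1
+\sum_{a\in\widetilde\vA}\norm{\Pi^av}+\norm v_{-1/2}\Big).
\]
\end{lemma}

\begin{proof}
Define $\Gamma$ and $\Gamma_a$ on $H^1(\bX)$ by the formula for $\Gamma^a$,
with the full gradient and with the potentials $V$ and $V^a$, respectively.
A Fourier transformation in $x_a$ and Lemma \ref{lem:fibre}, with $E$ the
square of the dual variable, give for every two-cluster $a$
\begin{equation}\label{eq:Ha}
C^{-1}\norm v^2\le\Gamma_a(v)+C\norm{(H_a-\lambda_0)v}^2+C\norm{\Pi^av}^2 .
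\end{equation}

We use the Ruelle--Simon partition of unity $\sum_aj_a^2=1$, indexed by the
two-cluster decompositions. The $j_a$ are real and smooth. For $|x|\ge1$ they
are homogeneous of degree $0$, and $|x^b|\ge c|x|$ on the support of $j_a$
whenever $b\not\subset a$. (It exists because any $x\neq0$ has $x^b\ne0$ for
all $b\not\subset a$, if $\bX_a$ lies in the smallest $\bX_c$ containing
$x$.) On the support of $j_a$ we have $|I_a|\le C\w x^{-1}U$ and
$|x\cdot\nabla I_a|\le C\w x^{-1}U^2$.

Put $g=(H-\lambda_0)v$ and $\beta=\norm v_{-1/2}+\norm g$. By \eqref{eq:ell},
$\norm v_{H^1_{-1/2}}\le C\beta$. Using
$\sum_a|\nabla(j_av)|^2=|\nabla v|^2+\sum_a|\nabla j_a|^2|v|^2$,
\eqref{eq:hardy} and \eqref{eq:comm}, we find
\[
\sum_a\Gamma_a(j_av)\le\Gamma(v)+C\beta^2,\qquad
\norm{(H_a-\lambda_0)j_av}\le C\beta,\qquad
\norm{\Pi^aj_av}\le\norm{\Pi^av}+C\beta .
\]
Apply \eqref{eq:Ha} to $j_av$ and sum over $a$. The result is
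\[
C^{-1}\norm v^2\le\Gamma(v)+C\beta^2+C\sum_a\norm{\Pi^av}^2 .
\]
Finally \eqref{eq:id1}, with $Y=x$ near the support of $v$, and
\eqref{eq:ell} give
\[
\Gamma(v)\le C\norm v_{H^1}\norm g_1\le C(\norm v+\norm g)\norm g_1 ,
\]
and the term containing $\norm v$ can be absorbed.
\end{proof}

\subsection{Yafaev's convex function}

We include a construction of the function of \cite{Ya2}. The smoothing is
done by a Minkowski functional, a device familiar from the renorming of
Banach spaces.

\begin{lemma}\label{lem:norm}
There is a norm $\rho$ on $\bX$, smooth on $\bX\setminus\{0\}$, and there are
$C,R_0\geq1$ such that $|\nabla\rho\cdot\nabla V|\le C|x|^{-2}$ for
$|x|\ge R_0$.
\end{lemma}

\begin{proof}
Choose $C_0\ge1$ such that $|x^c|^2\le C_0(|x^a|^2+|x^b|^2)$ whenever
$\bX_c=\bX_a\cap\bX_b$, and let $\epsilon=1/(4C_0)$. For $a$ with
$n_a:=\dim\bX_a\ge1$ put $k_a(x)=(1+\epsilon^{n_a})|x_a|^2$, and let
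$\Lambda=\max_ak_a$. Then $\Lambda(x)\ge|x|^2$.

We claim that $k_a(x)<\Lambda(x)$ if $x\in\bX_b$, $|x|=1$ and
$\bX_a\not\subset\bX_b$. If not, $k_a(x)\ge1$, and so
$|x^a|^2\le\epsilon^{n_a}$. For $\bX_c=\bX_a\cap\bX_b$ it follows that
$|x^c|^2\le C_0\epsilon^{n_a}<1$. Thus $1\le n_c<n_a$, and
\[
k_c(x)\ge(1+\epsilon^{n_a-1})(1-C_0\epsilon^{n_a})>1+\epsilon^{n_a}
\ge k_a(x)=\Lambda(x),
\]
a contradiction. By compactness and homogeneity there is now $\eta\in(0,1)$
such that
\begin{equation}\label{eq:eta}
k_a(x)\le(1-\eta)\Lambda(x)\quad\text{if }|x^b|\le\eta|x|
\text{ and }\bX_a\not\subset\bX_b .
\end{equation}

Take a smooth convex $\psi:\R\to[0,\infty)$ that vanishes on
$(-\infty,1-\eta]$ and has $\psi(1)=1$. The function $\Psi=\sum_a\psi(k_a)$
is smooth, even and convex. It vanishes near $0$ and tends to infinity. Let
$\rho$ be the norm with unit ball $\{\Psi\le1\}$. On $\{\Psi=1\}$ convexity
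gives $x\cdot\nabla\Psi\ge1$. By the implicit function theorem $\rho$ is
smooth away from $0$, and $\nabla\rho$ is parallel to $\nabla\Psi$ on
$\{\Psi=1\}$. On this set also $\Lambda\le1$. Hence, at its points with
$|x^b|\le\eta|x|$, \eqref{eq:eta} shows that only terms with
$\bX_a\subset\bX_b$ contribute to $\nabla\Psi$. By homogeneity,
$\nabla\rho(x)\in\bX_b$ whenever $x\neq0$ and $|x^b|\le\eta|x|$.

The gradient of a Coulomb term $\kappa|x^b-z|^{-1}$ lies in $\bX^b$, so in
this cone it is orthogonal to $\nabla\rho$. Outside the cone it is
$O(|x|^{-2})$ for large $|x|$.
\end{proof}

\subsection{A Rellich type theorem for the remainder}

\begin{prop}\label{prop:rem}
Let $w\in H^1_\loc\cap L^2_{-1/2}$. Suppose that
$g=(H-\lambda_0)w\in L^2_\tau$ for some $\tau>1/2$, and that
$\Pi^aw\in L^2_\infty$ for all $a\in\widetilde\vA$. Then $w\in H^2_s$ for all
$s<\tau-1$.
\end{prop}

\begin{proof}
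By \eqref{eq:ell}, $w\in H^2_{-1/2}$. Subtracting a compactly supported $H^2$
function preserves the hypotheses, so we may assume that $w=0$ for
$|x|\le R_0$. It suffices to prove the following step: if $w\in H^2_t$ with
$-1/2\le t<\tau-1$, then $w\in H^2_s$ for
\[
s=\min\{t+\tfrac12,\ \tfrac12(t+\tau-1)\}.
\]
Indeed $t<s<\tau-1$, and the iterated exponents tend to $\tau-1$.

\Step{I}
We show that $\nabla\rho\cdot\nabla w\in L^2_s$. Let $\delta=2s+1$, so that
$0<\delta\le\min\{2t+2,\,t+\tau\}$. We use \eqref{eq:id1} with
$Y=(\chi_R\Theta)(\rho)\nabla\rho$, which is smooth near the support of $w$.
Since $\rho$ is convex,
\[
Y'\ge(\chi_R\Theta'+\chi_R'\Theta)(\rho)\,\nabla\rho\otimes\nabla\rho .
\]
For fixed $\varepsilon$ the term with $\chi_R'$ contributes $o(1)$ as
$R\to\infty$, because $\Theta$ is bounded and $\nabla w\in L^2_{-1/2}$. By
\eqref{eq:theta} and Lemma \ref{lem:norm}, on the support of $w$ and
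uniformly in $R$ and $\varepsilon$,
\[
|Y|+|\dv Y|\le C\w x^{\delta},\qquad
|Y\cdot\nabla V|+|\Delta\dv Y|\le C\w x^{\delta-2}.
\]
Letting $R\to\infty$ we obtain
\[
\int\Theta'(\rho)|\nabla\rho\cdot\nabla w|^2
\le C\big(\norm w_t^2+\norm w_{H^1_t}\norm g_\tau\big).
\]
As $\varepsilon\downarrow0$, the weight $\Theta'(\rho)$ increases to
$\delta\rho^{2s}$, and the claim follows.

\Step{II}
Apply Lemma \ref{lem:mourre} to $v=\xi_Rw$, where
$\xi_R=\w\rho^s\chi_R(\rho)$. Uniformly in $R$, the gradient $\nabla\xi_R$ is
a scalar of size $O(\w x^{s-1})$ times $\nabla\rho$, and
$\Delta\xi_R=O(\w x^{s-2})$ on the support of $w$. From
\[
(H-\lambda_0)v=\xi_Rg-2\nabla\xi_R\cdot\nabla w-(\Delta\xi_R)w
\]
and \eqref{eq:comm} we therefore get
\[
\norm{\xi_Rw}\le C\Big(\norm g_{s+1}+\norm{\nabla\rho\cdot\nabla w}_s
+\sum_a\norm{\Pi^aw}_s+\norm w_{s-1/2}\Big).
\]
The right-hand side is finite and independent of $R$. Hence $w\in L^2_s$, and
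$w\in H^2_s$ by \eqref{eq:ell}.
\end{proof}

\section{Rellich type theorems for the channels}\label{sec:one}

In the next two lemmas $f\in H^2_\loc(\R^n)$ is a scalar or vector valued
function that vanishes for $r\le1$.

\subsection{Slowly decaying effective potentials}

\begin{lemma}\label{lem:coul}
Suppose that $f\in L^2_t$ and $g=(-\Delta+q/r)f\in L^2_{t+2}$. If $q>0$, or
if $q<0$ and $t\ge-3/4$, then $f\in L^2_{t+1/4}$.
\end{lemma}

\begin{proof}
If $q>0$, take $\mu=r^{2t+2}\chi_R(r)$ in \eqref{eq:id0}. The right-hand side
is bounded in $R$, so $f\in L^2_{t+1/2}$.

Let $q<0$. The choice $\mu=r^{2t+1}\chi_R(r)$ in \eqref{eq:id0} shows that
$\nabla f\in L^2_{t+1/2}$. Now let $\delta=2t+2\ge1/2$ and take
\[
Y=r^{1/2}\Theta(r)\,\omega,\qquad
\mu=\tfrac12r^{-1/2}\Theta+\tfrac1{2\delta}r^{1/2}\Theta' .
\]
For fixed $\varepsilon$ we have $\partial^\alpha Y=O(r^{1/2-|\alpha|})$ and
$\partial^\alpha\mu=O(r^{-1/2-|\alpha|})$. Since $f\in L^2_{-3/4}$,
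$\nabla f\in L^2_{-1/4}$ and $g\in L^2_{5/4}$, the identities \eqref{eq:id0}
and \eqref{eq:id1} hold for these multipliers: insert $\chi_R(r)$ and use
dominated convergence.

The symmetric matrix $Y'$ has the eigenvalues
$\frac12r^{-1/2}\Theta+r^{1/2}\Theta'$ and $r^{-1/2}\Theta$. Both are at
least $\mu$, because $2\delta\ge1$ and $r\Theta'\le\delta\Theta$. For $W=q/r$
we compute
\[
-Y\cdot\nabla W-2\mu W=|q|\delta^{-1}r^{-1/2}\Theta' .
\]
Subtracting twice \eqref{eq:id0} from \eqref{eq:id1} and using
\eqref{eq:theta}, we get, uniformly in $\varepsilon$,
\[
\int r^{-1/2}\Theta'|f|^2\le C\int r^{2t-1/2}|f|^2
+C\int r^{2t+5/2}\big(|\nabla f|+r^{-1}|f|\big)|g|<\infty .
\]
Letting $\varepsilon\downarrow0$ gives $\int r^{2t+1/2}|f|^2<\infty$.
\end{proof}

\subsection{Inverse square effective potentials}

\begin{lemma}\label{lem:crit}
Let $a\in\vA_3$ and $-s_a\le t<s$, where $s+1\ne\Re\nu$ for all
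$\nu\in\sigma_a$. If $f\in L^2_t$ and $g=h_af\in L^2_{s+2}$, then there are
$\zeta_\nu\in\vV_{a,\nu}$ such that
\[
f-1_{\{r>1\}}\sum_{\nu\in\sigma_a\cap(0,s+1)}r^{1-n/2-\nu}\zeta_\nu
\in L^2_s .
\]
\end{lemma}

\begin{proof}
Put $r=\e^y$, $F=r^{n/2-1}f$ and $G=r^{n/2+1}g$. Then
$-\partial_y^2F+L_aF=G$, and $F=G=0$ for $y<0$. With $\alpha=t+1$ and
$\beta=s+1$ the hypotheses say that $\e^{\alpha y}F$ and $\e^{\beta y}G$ are
in $L^2(\R\times\mathbb S^{n-1})$, and that $\beta>\alpha\ge-\Re\nu$ for all
$\nu\in\sigma_a$. The components in $\vV_{a,\nu}$ obey
$-F_\nu''+\nu^2F_\nu=G_\nu$. This equation has the particular solution
\[
\widetilde F_\nu(y)=
\begin{cases}
\displaystyle\frac1{2\nu}\int_\R\e^{-\nu|y-y'|}G_\nu(y')\,dy'
&\text{if }\Re\nu>\beta,\\[3mm]
\displaystyle-\int_y^\infty\frac{\sinh\nu(y'-y)}{\nu}\,G_\nu(y')\,dy'
&\text{if }\Re\nu<\beta,
\end{cases}
\]
where the last kernel means $y'-y$ for $\nu=0$. In the first case $\nu$ is
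real and $\nu>|\beta|$. By Young's inequality
$\norm{\e^{\beta y}\widetilde F_\nu}\le C\norm{\e^{\beta y}G_\nu}$. We may
take $C$ independent of $\nu$, since the constant is $(\nu^2-\beta^2)^{-1}$
in the first case and the second case occurs for finitely many $\nu$ only.

The difference $F_\nu-\widetilde F_\nu$ solves the homogeneous equation, and
its product with $\e^{\alpha y}$ is square integrable on $(0,\infty)$. If
$\Re\nu=0$, then $\alpha\ge0$ and the difference vanishes. If $\nu>0$, then
$\alpha+\nu\ge0$ excludes $\e^{\nu y}$, so the difference is
$\e^{-\nu y}\zeta_\nu$. On $(-\infty,0)$ it equals $-\widetilde F_\nu$, so
its product with $\e^{\beta y}$ is square integrable there. This forces
$\zeta_\nu=0$ when $\nu>\beta$. Summing over $\nu$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\Step{I}
Let $u\in\vE$. By \eqref{eq:space} we can write $u=u_0+\sum_a\Pi^au_a$ with
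$u_0\in L^2_{-1/2}$, $u_a\in L^2_{t_a}$ and $-3/2<t_a\le-3/4$. Here
$t_a=-3/4$ for $a\in\vA_1$, and $t_a\ge-s_a$ for $a\in\vA_3$. Define $f_a$
and $w$ as in Proposition \ref{prop:red}. By \eqref{eq:S} and
\eqref{eq:cross},
\[
f_a\in L^2_{t_a},\qquad
w\in u_0-\sum_a\Pi^au_0+L^2_\infty\subset L^2_{-1/2}.
\]
Let $T=\sup\{t\mid u\in L^2_t\}$, so that $T>-3/2$. If $T=\infty$, then
$u\in H^2_\infty$ by \eqref{eq:ell}, and \eqref{eq:asym} holds with zero
coefficients. In Steps II and III we assume that $T<\infty$.

\Step{II}
For $-3/2<t<T$, Proposition \ref{prop:red} 1) shows that Proposition
\ref{prop:rem} applies to $w$ with $\tau=t+2$. Hence $w\in H^2_s$ for all
$s<T+1$. By Proposition \ref{prop:red} 2), the functions
$\tilde f_a=(1-\chi(r))f_a$ then satisfy $h_a\tilde f_a\in L^2_{s+2}$ for all
$s<T+1$.

Let $a\in\vA_1\cup\vA_2$. If $\tilde f_a\in L^2_t$ with $t_a\le t<T+1$, then
\[
(-\Delta+q_a/r)\tilde f_a=h_a\tilde f_a-r^{-2}Q_a\tilde f_a\in L^2_{t+2},
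\]
so $\tilde f_a\in L^2_{t+1/4}$ by Lemma \ref{lem:coul}. Finitely many such
steps give $f_a\in L^2_{T+1}$. For $a\in\vA_3$ we apply Lemma \ref{lem:crit}
to $\tilde f_a$ with $t=t_a$. Since $u=w+\sum_aS_af_a$, we conclude that
\begin{equation}\label{eq:gain}
u-\sum_{a\in\vA_3}\ \sum_{\nu\in\sigma_a\cap(0,s+1)}M_{a,\nu}\zeta_{a,\nu}
\in L^2_s
\end{equation}
for suitable $\zeta_{a,\nu}\in\vV_{a,\nu}$. This holds for every
$s\in(-1/2,T+1)$ such that $s+1$ is not the real part of an element of any
$\sigma_a$.

\Step{III}
Choose such an $s$ with $s>T$. If $\vA_3=\emptyset$, then \eqref{eq:gain}
contradicts the definition of $T$. This proves 2), and \eqref{eq:asym} with
$\epsilon_0=1$ in that case.

Otherwise let $\nu_*$ be the least positive element of $\bigcup_a\sigma_a$.
Since $M_{a,\nu}\zeta\in L^2_t$ for $t<\nu-1$, \eqref{eq:gain} gives
$T\ge\min\{s,\nu_*-1\}$, and hence $T+1\ge\nu_*$. Fix
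$\epsilon_0\in(0,\nu_*)$, independent of $u$, such that no $\sigma_a$ meets
$(1,1+\epsilon_0]$. Then $s=\epsilon_0$ is allowed in \eqref{eq:gain}, and
this is \eqref{eq:asym}.

\Step{IV}
Suppose that a sum $\sum_{a}\sum_{0<\nu\le1}M_{a,\nu}\zeta_{a,\nu}$ is in
$L^2$. Applying $S_a^*$ and using \eqref{eq:cross}, we see that
$\sum_\nu r^{1-n/2-\nu}\zeta_{a,\nu}$ is square integrable on $\{r>1\}$ for
each $a$. The spaces $\vV_{a,\nu}$ are mutually orthogonal and
$\int_1^\infty r^{1-2\nu}dr=\infty$, so all $\zeta_{a,\nu}$ vanish. Thus the
coefficients in \eqref{eq:asym} are unique, they depend linearly on $u$, and
they vanish exactly when $u\in L^2$. They range in a space of dimension
$\sum_ad_a$, and $\vE\cap L^2=\ker(H-\lambda_0)$. This proves 3).

By 3) and \eqref{eq:ell}, the closed subspace $\ker(H-\lambda_0)$ of $L^2$ is
contained in $H^2_{\epsilon_0}$. The inclusion is bounded by the closed graph
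theorem, and $H^2_{\epsilon_0}$ embeds compactly in $L^2$. So
$\ker(H-\lambda_0)$ has a compact unit ball and is finite dimensional.
Together with 3) this proves 1).

Finally, if $n=3$ and $Q_a=0$, then $\sigma_a=\{l+\frac12\mid l=0,1,\dots\}$,
and $\vV_{a,1/2}$ consists of the constant $\C^{m_a}$-valued functions. This
proves 4). \qed

\end{document}
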